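# The second-order flow of the weakly self-avoiding walk from one Gaussian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauerschmidt, Brydges and Slade obtained the second-order flow of coupling constants for the supersymmetric field theory of the 4-dimensional weakly self-avoiding walk, partly by Feynman diagrams and partly by computer. We give a short derivation by hand of all the flow equations. The bulk contractions are read off from one identity for exponentials of quadratic forms, and their local parts from one Taylor expansion. Three of the equations need correction as printed, and we prove them in corrected form. We also give short proofs of the two accompanying main results, on the triangular form of the flow and on its coefficients. These hold as originally stated.

## 1 Introduction

At the upper critical dimension, logarithmic corrections to scaling are governed by the second-order terms in the flow of a few coupling constants. For the continuous-time weakly self-avoiding walk on $\mathbb Z^4$, these terms are encoded in a quadratic map $V\mapsto V_{\rm pt}$, studied by Bauerschmidt, Brydges and Slade in [3] and applied in [4, 5]. The main results of [3] are its Propositions 4.1, 4.3 and 4.4. The first evaluates $V_{\rm pt}$, the second makes the flow triangular to second order, and the third verifies hypotheses of the stability theorem of [6].

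In [3], the form of $V_{\rm pt}$ is found by classifying supersymmetric polynomials, and the equations for $g,\lambda,q$ by enumerating diagrams. The equations for $\nu,y,z$ are the output of a computer program, with a hand calculation of several pages omitted. The method has also been developed for spin models [2, 13], and for hierarchical and long-range models in which gradient terms are absent [7, 14]. We know of no published derivation by hand of the full set of equations.

Here we prove all three results. The bulk contractions are Taylor coefficients of the exponential of a sum of alternating matrix products, and the equations for $\nu,y,z$ come together from one function of two variables. This replaces the diagrams, the classification and the computer. The coefficient bounds are all instances of one power-counting sum. The lower bound on the coefficient $\beta_j$ follows from positive definiteness, so the evaluation of $\lim_j\beta_j$ in [3, Lemma 6.3] is not needed and is not repeated. From the literature we use only the definition of the localisation operator [9] and the covariance decomposition of [1], both of which are also inputs to [3].

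The formulas printed in [3] for $\nu_{\rm pt},y_{\rm pt},z_{\rm pt}$ contain sign errors and omissions, so its Proposition 4.1 is not literally true. We evaluate the same map under the same hypotheses, and list the differences in Remark 4.2. The list of corrections [10] records errors in the corresponding equations of [2]. We have not compared our formulas with the whole of that list, and we claim no priority for the corrections.

Several ingredients are known. The absence of a determinant in (5.1) is the cancellation of McKane [11] and Parisi and Sourlas [12] (see [8]), and (5.2) is a version of Mehler's formula. Extracting local terms by expansion at zero momentum is standard in physics. The identity (2.3) and its use to write the flow as an increment, the change of variables $T_j$, and the final comparison of scales in Section 6.3 are due to [3]. We include their proofs.

Section 2 explains why a single quadratic form determines the flow. Section 3 contains the definitions, and Section 4 the main results, numbered as in [3]. The flow equations are derived in Section 5 and analysed in Section 6.

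## 2 Perturbative renormalisation

Let $\phi,\bar\phi$ be commuting fields and $\psi,\bar\psi$ anticommuting fields on a finite set $\Lambda$. For a symmetric matrix $w$, with derivatives acting from the left, let

$$\mathcal L_w=\sum_{u,v\in\Lambda}w_{uv}\big(\partial_{\phi_u}\partial_{\bar\phi_v}+\partial_{\psi_u}\partial_{\bar\psi_v}\big).\tag{2.1}$$

When $w$ is a covariance, $e^{\mathcal L_w}$ acts on polynomials as Gaussian convolution. For polynomials $X,Y$, let

$$F_w(X,Y)=e^{\mathcal L_w}\big[(e^{-\mathcal L_w}X)(e^{-\mathcal L_w}Y)\big]-XY.\tag{2.2}$$

Given a second covariance $C$, write $X_+=e^{\mathcal L_C}X$. By definition,
$$F_{w+C}(X_+,Y_+)+X_+Y_+=e^{\mathcal L_C}\big(F_w(X,Y)+XY\big).$$
Subtracting the case $w=0$ gives

$$F_C(X_+,Y_+)=F_{w+C}(X_+,Y_+)-e^{\mathcal L_C}F_w(X,Y).\tag{2.3}$$

To second order, convolution turns $e^{-V}$ into $\exp\big(-V_++\frac12F_C(V_+,V_+)\big)$. By (2.3), the second-order term is the increment of $\frac12F_w(V,V)$ from one scale to the next, where $w$ is the covariance already integrated. Our task is therefore to compute the local part of this one quantity.

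## 3 Setup and definitions

The definitions in this section are those of [3].

### 3.1 Fields and local polynomials

Let $L\ge2$ be an integer and let $\Lambda=\mathbb Z^4/L^N\mathbb Z^4$. For each of the eight unit vectors $e$, let $\nabla^ef_x=f_{x+e}-f_x$. The Laplacian is $\Delta=-\frac12\sum_e\nabla^{-e}\nabla^e=\sum_e\nabla^e$. Put $\tau_{uv}=\phi_u\bar\phi_v+\psi_u\bar\psi_v$, and

$$\tau_x=\tau_{xx},\qquad \tau_{\nabla\nabla,x}=\tfrac12\sum_e\nabla^e_u\nabla^e_v\tau_{uv}\Big|_{u=v=x},\qquad \tau_{\Delta,x}=-\tfrac12(\Delta_u+\Delta_v)\tau_{uv}\Big|_{u=v=x}.$$

For a matrix $A$ we write $\tau[A]=\sum_{u,v}A_{uv}\tau_{uv}$.

Fix distinct points $a,b\in\Lambda$ and commuting observable fields $\sigma,\bar\sigma$. We work with polynomials $X=X_\varnothing+\sigma X_a+\bar\sigma X_b+\sigma\bar\sigma X_{ab}$, and set $\pi_\varnothing X=X_\varnothing$ and $\pi_*=1-\pi_\varnothing$. The space $\mathcal Q$ consists of the local polynomials

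$$\begin{aligned}V_x={}&g\tau_x^2+\nu\tau_x+y\tau_{\nabla\nabla,x}+z\tau_{\Delta,x}\\&-\lambda^a\sigma\bar\phi_x1_{x=a}-\lambda^b\bar\sigma\phi_x1_{x=b}-\tfrac12(q^a1_{x=a}+q^b1_{x=b})\sigma\bar\sigma,\end{aligned}\tag{3.1}$$

with eight complex *coupling constants*. We write $V(\Lambda)=\sum_xV_x$.

### 3.2 Specification of Loc

Given a maximal dimension $d_+$, the linear operator ${\rm loc}_x$ of [9, Proposition 1.5, Definition 1.6] takes values in a fixed space of local polynomials at $x$. This space contains the monomials of degree at most $d_+$ without derivatives. For $d_+=4$ it also contains $\tau_{\nabla\nabla,x}$ and $\tau_{\Delta,x}$. The polynomial ${\rm loc}_xX$ is the unique element of the space with the following property:

> For each $n\le d_+$, the coefficient kernels of the degree-$n$ parts of $X$ and ${\rm loc}_xX$ have the same sum against every polynomial of degree at most $d_+-n$ in the $n$ positions.

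In particular, ${\rm loc}_x$ annihilates monomials of degree above $d_+$, and acts on monomials of degree $d_+$ by moving all fields to $x$.

Let $j_{ab}=\lfloor\log_L(2|a-b|)\rfloor$ and $\chi_j=1_{j<j_{ab}}$. At scale $j$, the operator ${\rm Loc}^{(j)}_x$ applies ${\rm loc}_x$ to each component of $X$. It uses $d_+=4$ for $X_\varnothing$, $d_+=\chi_j$ for $X_a$ and $X_b$, and $d_+=0$ for $X_{ab}$. The last three results are multiplied by $1_{x=a}$, $1_{x=b}$ and $1_{x\in\{a,b\}}$, respectively.

### 3.3 Finite-range covariance decomposition

Fix $\bar m^2>0$ and let $m^2\in[0,\bar m^2]$. By [1, Theorem 1.1 and Example 1.1], on $\mathbb Z^4$,
$$(-\Delta+m^2)^{-1}_{0,x}=\int_0^\infty f_t(x)\,\frac{dt}t.$$
The functions $f_t$ are positive semidefinite, invariant under the lattice symmetries fixing $0$, continuous in $m^2$, and zero for $|x|>t$. For every $k$, uniformly in $m^2$,

$$|\nabla^\alpha f_t(x)|\le c_k\min\{t,t^{-2-|\alpha|}\}(1+m^2t^2)^{-k}\qquad(|\alpha|\le2),\tag{3.2}$$

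$$t^2f_t(0)=\kappa+O(t^{-1}+m^2t^2)\qquad(t\ge1).\tag{3.3}$$

Equation (3.3) is the massless scaling limit of [1] at $x=0$, combined with the bound $\partial f_t/\partial m^2=O(1)$ given there. The constant $\kappa$ is positive, since it is the value at the origin of a nonzero positive-definite function.

Let $w_0=0$, let $w_j=\int_0^{L^j/2}f_t\,dt/t$ for $j\ge1$, and let $C_j=w_j-w_{j-1}$. These functions vanish for $|x|\ge\frac12L^j$. We identify them with translation-invariant matrices on $\mathbb Z^4$ and, for $j<N$, on $\Lambda$. When $j$ is fixed, we write
$$w=w_j,\qquad C=C_{j+1},\qquad w_+=w+C.$$

### 3.4 Definition of $V_{\rm pt}$

Let $F_{\pi,w}(X,Y)=F_w(X,\pi_\varnothing Y)+F_w(\pi_*X,Y)$. For $V\in\mathcal Q$, with $V_+=e^{\mathcal L_C}V$, define

$$\begin{aligned}W_j(V,x)&=\tfrac12\big(1-{\rm Loc}_x^{(j)}\big)F_{\pi,w}(V_x,V(\Lambda)),\\ V_{{\rm pt},x}&=V_{+,x}-{\rm Loc}^{(j+1)}_x\Big(e^{\mathcal L_C}W_j(V,x)+\tfrac12F_{\pi,C}(V_{+,x},V_+(\Lambda))\Big).\end{aligned}\tag{3.4}$$

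The arguments of Loc involve only fields within distance $\frac12L^{j+1}+2$ of $x$. The definition requires that their support not wrap around the torus, and as in [3, Remark 3.2] this is understood when we write $j<N-1$. We may then use coordinates in $\mathbb Z^4$ near $x$.

### 3.5 Further definitions

For a finitely supported function $f$ on $\mathbb Z^4$, let
$$f^{(n)}=\sum_xf(x)^n,\qquad f^{(**)}=\sum_xx_1^2f(x),\qquad(\nabla f)^2=\tfrac12\sum_e(\nabla^ef)^2.$$
Products inside these symbols are pointwise. Put $\eta'=2C(0)$ and $\nu_+=\nu+\eta'g$, and let $\delta[G]=G(\nu_+,w_+)-G(\nu,w)$ for any expression $G$. The coefficients of the flow are

$$\begin{aligned}\beta&=8\delta[w^{(2)}],&\theta&=2\delta[(w^3)^{(**)}],\\ \xi'&=4\big(\delta[w^{(3)}]-3w^{(2)}C(0)\big)+\tfrac14\beta\eta',&\pi'&=2\delta[(w\Delta w)^{(1)}],\\ \varsigma&=\delta[(w\Delta w)^{(**)}],&\zeta&=\delta[((\nabla w)^2)^{(**)}].\end{aligned}\tag{3.5}$$

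We attach a subscript $j$ when needed. The coefficient $\varsigma$ is called $\sigma$ in [3].

## 4 Main results

### 4.1 Flow of coupling constants

**Proposition 4.1.** *Let $0\le j<N-1$ and $V\in\mathcal Q$. Then $V_{\rm pt}\in\mathcal Q$. Its coupling constants do not depend on $N$, and are given by*

$$g_{\rm pt}=g-\beta g^2-4g\,\delta[\nu w^{(1)}],\tag{4.1}$$

$$\nu_{\rm pt}=\nu+\eta'(g+4g\nu w^{(1)})-\xi'g^2-\tfrac14\beta g\nu+\pi'g(y+z)-\delta[\nu^2w^{(1)}],\tag{4.2}$$

$$y_{\rm pt}=y+\varsigma gz-\zeta gy-g\,\delta[\nu(w^2)^{(**)}]-y\,\delta[\nu w^{(1)}],\tag{4.3}$$

$$z_{\rm pt}=z+\theta g^2+\tfrac12\delta[\nu^2w^{(**)}]-2(y+z)\delta[\nu w^{(1)}]-(y_{\rm pt}-y),\tag{4.4}$$

*and, for $(\lambda,q)$ equal to either $(\lambda^a,q^a)$ or $(\lambda^b,q^b)$,*

$$\lambda_{\rm pt}=\big(1-\chi_{j+1}\delta[\nu w^{(1)}]\big)\lambda,\qquad q_{\rm pt}=q+\lambda^a\lambda^bC_{ab}.\tag{4.5}$$

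**Remark 4.2.** In [3, (3.31)–(3.33)], the terms containing $\pi'$, $\theta$ and $\delta[\nu^2w^{(**)}]$ have the opposite sign, the last term of (4.3) is absent, and (4.4) has $2z$ in place of $2(y+z)$. The following checks at $j=0$, where $w=0$, are independent of the proof below.

(i) For $V=\nu\tau$, exact Gaussian integration gives the quadratic form with Fourier multiplier $\nu/(1+\nu\tilde C(k))$. Since $\tilde C(k)=C^{(1)}-\frac12C^{(**)}|k|^2+\cdots$, the coefficient of $\nu^2|k|^2$ is $+\frac12C^{(**)}$.

(ii) To first order, $z\tau_\Delta$ changes the covariance $C$ to $C+zC\Delta C$. It therefore changes $2gC(0)$ by $+\pi'gz$.

(iii) If $C$ is $c$ times the identity, then $F_C(\tau_{\nabla\nabla,x},\tau(\Lambda))=2c\,\tau_{\nabla\nabla,x}$. Thus $y_{\rm pt}$ contains the term $-c\nu y$.

### 4.2 Change of variables and dynamical system

Let $z^{(0)}=-(y+z)$, $\mu=L^{2j}\nu$ and $\mu_{\rm pt}=L^{2j+2}\nu_{\rm pt}$. Define
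$$(\eta_j,\xi_j,\pi_j)=L^{2j+2}(\eta_j',\xi_j',\pi_j'),\quad\omega_j=\tfrac14L^2\beta_j,\quad\bar w_j^{(1)}=L^{-2j}w_j^{(1)},\quad\bar w_j^{(**)}=L^{-4j}w_j^{(**)}.$$
By (4.1)–(4.4), the vector $v=(g,z^{(0)},\mu)$ evolves under the map $\varphi^{(0)}_j$ given, for all $j\ge0$, by

$$\begin{aligned}g_{\rm pt}&=g-\beta_jg^2-4g\,\delta[\nu w^{(1)}],\\ z^{(0)}_{\rm pt}&=z^{(0)}-\theta_jg^2-\tfrac12\delta[\nu^2w^{(**)}]-2z^{(0)}\delta[\nu w^{(1)}],\\ \mu_{\rm pt}&=L^2\mu+\eta_j(g+4g\mu\bar w_j^{(1)})-\xi_jg^2-\omega_jg\mu-\pi_jgz^{(0)}-L^{2j+2}\delta[\nu^2w^{(1)}].\end{aligned}\tag{4.6}$$

This is exactly the map of [3, (4.8)–(4.11)]. The only effect of the corrections is that $z^{(0)}$ stands for $-(y+z)$ instead of $y+z$.

Define one linear map and two quadratic maps of $\mathbb R^3$ by

$$\begin{aligned}H_jv&=\big(g,\ z^{(0)},\ L^2\mu+\eta_jg\big),\\ R_j(v)&=\big(\beta_jg^2,\ \theta_jg^2,\ \xi_jg^2+\omega_jg\mu+\pi_jgz^{(0)}\big),\\ S_j(v)&=\big(4\bar w_j^{(1)}g\mu,\ 2\bar w_j^{(1)}z^{(0)}\mu+\tfrac12\bar w_j^{(**)}\mu^2,\ \bar w_j^{(1)}\mu^2\big).\end{aligned}$$

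The triangular flow of [3] is $\bar\varphi_j=H_j-R_j$, and the change of variables is $T_j={\rm id}+S_j$. We write $\vartheta_j=(1+m^2L^{2j})^{-k}$, where $k>0$ is arbitrary. Constants may depend on $L,\bar m^2,k$, but not on $j$ or $m^2\in[0,\bar m^2]$.

**Proposition 4.3.** *There is an open ball $\mathbb B\subset\mathbb R^3$ about $0$, independent of $j$ and $m^2$, on which $T_j$ has an analytic inverse. Both $T_j(v)$ and $T_j^{-1}(v)$ equal $v+O(|v|^2)$. There are analytic maps $\rho_j:\mathbb B\to\mathbb R^3$ with $\rho_j(v)=O(\vartheta_j|v|^3)$ such that, on $T_j^{-1}(\mathbb B)$,*
$$T_{j+1}\circ\varphi_j^{(0)}=\bar\varphi_j\circ T_j+\rho_j\circ T_j.$$

Let $j_m=\lfloor\log_{L^2}m^{-2}\rfloor$, with $j_m=\infty$ if $m^2=0$. For fixed $\Omega>1$, let

$$j_\Omega=\inf\{i\ge0:\ |\beta_j|\le\Omega^{-(j-i)}\|\beta\|_\infty\text{ for all }j\}.\tag{4.7}$$

For the map $\bar\varphi$, Assumptions (A1) and (A2) of [6] are as follows.

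- **(A1)** $\|\beta\|_\infty<\infty$, and for some $c>0$ the inequality $\beta_j\ge c$ fails for at most $c^{-1}$ values of $j\le j_\Omega$.
- **(A2)** Each of $\theta_j,\eta_j,\xi_j,\omega_j,\pi_j$ is $O(\Omega^{-(j-j_\Omega)_+})$.

**Proposition 4.4.** *All coefficients in (4.1)–(4.5) and in $\bar\varphi_j$ are continuous in $m^2\in[0,\bar m^2]$. Given $\Omega>1$, there is $m_0^2>0$ such that (A1) and (A2) hold uniformly in $m^2\in[0,m_0^2]$. Moreover, $j_\Omega=j_m+O(1)$ uniformly in $m^2\in(0,m_0^2]$, and $j_\Omega=\infty$ if $m^2=0$.*

## 5 Flow equations and alternating words

We now prove Proposition 4.1. The only properties of $w$ and $C$ used in this section are lattice symmetry and finite range.

### 5.1 A Gaussian identity

For matrices $A,B$, let $A\star B$ be the sum of all nonempty alternating words in $A$ and $B$, with $w$ inserted between consecutive letters:
$$A\star B=A+B+AwB+BwA+AwBwA+BwAwB+\cdots.$$

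**Lemma 5.1.** *For any symmetric matrix $w$, as formal power series in the entries of $A$ and $B$,*

$$e^{\mathcal L_w}e^{\tau[A]}=e^{\tau[A+AwA+AwAwA+\cdots]},\tag{5.1}$$

$$F_w(e^{\tau[A]},e^{\tau[B]})=e^{\tau[A\star B]}-e^{\tau[A+B]}.\tag{5.2}$$

*Proof.* Differentiation gives
$$\begin{aligned}\partial_{\phi_u}\partial_{\bar\phi_v}e^{\tau[A]}&=\big(A_{uv}+(\phi A)_v(A\bar\phi)_u\big)e^{\tau[A]},\\ \partial_{\psi_u}\partial_{\bar\psi_v}e^{\tau[A]}&=\big(-A_{uv}+(\psi A)_v(A\bar\psi)_u\big)e^{\tau[A]},\end{aligned}$$
so $\mathcal L_we^{\tau[A]}=\tau[AwA]e^{\tau[A]}$. The series $A_t=A(1-twA)^{-1}$ obeys $\partial_tA_t=A_twA_t$. Hence $\partial_te^{\tau[A_t]}=\mathcal L_we^{\tau[A_t]}$. In each order in $A$ this is an equation for a polynomial, so $e^{\tau[A_t]}=e^{t\mathcal L_w}e^{\tau[A]}$. The case $t=1$ is (5.1).

The case $t=-1$ gives $e^{-\mathcal L_w}e^{\tau[A]}=e^{\tau[A^\circ]}$, where $A^\circ=A(1+wA)^{-1}$, and thus $A=A^\circ+A^\circ wA^\circ+\cdots$. The same holds for $B$. By (5.1), $e^{\mathcal L_w}e^{\tau[A^\circ+B^\circ]}=e^{\tau[Z]}$, where $Z$ is the sum of all nonempty words in $A^\circ$ and $B^\circ$. Split each word into maximal runs of one letter. Summing over the length of a run replaces it by $A$ or $B$, so $Z=A\star B$. ∎

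Let $\Gamma=\tau[AwB+BwA]$. The terms of (5.2) of degrees $(1,1)$, $(1,2)$ and $(2,2)$ in $(A,B)$ give

$$\begin{aligned}F_w(\tau[A],\tau[B])&=\Gamma,\\ F_w(\tau[A],\tau[B]^2)&=2\tau[B]\Gamma+2\tau[BwAwB],\\ F_w(\tau[A]^2,\tau[B]^2)&=4\tau[A]\tau[B]\Gamma+2\Gamma^2+4\tau[A]\tau[BwAwB]+4\tau[B]\tau[AwBwA]\\&\quad+4\tau[AwBwAwB+BwAwBwA].\end{aligned}\tag{5.3}$$

Likewise, (5.1) gives $e^{\mathcal L_C}\tau[A]=\tau[A]$ and $e^{\mathcal L_C}\tau[A]^2=\tau[A]^2+2\tau[ACA]$. The observable terms in (3.1) are annihilated by $\mathcal L_C$. Therefore

$$e^{\mathcal L_C}\text{ acts on }\mathcal Q\text{ by }\nu\mapsto\nu+\eta'g,\text{ and fixes the other coupling constants.}\tag{5.4}$$

### 5.2 Localisation of a quadratic form

For a finitely supported matrix $M$, define its *symbol* by
$$\hat M(p,r)=\sum_{u,v}M_{uv}e^{pu_1+rv_1}.$$
We write $\simeq$ for equality of Taylor polynomials of degree two at the origin.

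**Lemma 5.2.** *Let $M$ be symmetric and invariant under the lattice symmetries fixing $0$. Then, with $d_+=4$,*
$${\rm loc}_0\,\tau[M]=\nu'\tau_0+y'\tau_{\nabla\nabla,0}+z'\tau_{\Delta,0},\qquad\text{where}\quad\hat M(p,r)\simeq\nu'+y'pr-\tfrac12z'(p^2+r^2).$$

*Proof.* By reflection invariance, the sum of $M_{uv}$ against a monomial in $(u,v)$ of degree at most two vanishes unless the monomial is $1$, $u_iv_i$, $u_i^2$ or $v_i^2$. By invariance under permutations of the axes, these sums do not depend on $i$. They are therefore determined by $\hat M$ to second order, which has the stated form because $M$ is symmetric.

The matrices of $\tau_0$, $\tau_{\nabla\nabla,0}$ and $\tau_{\Delta,0}$ have the same symmetries. To second order, their symbols are $1$, $pr$ and $-\frac12(p^2+r^2)$. The stated combination thus has the defining property of ${\rm loc}_0\tau[M]$. ∎

### 5.3 The local part of $F$

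Define
$$Q_j(V)_x=\tfrac12{\rm Loc}_x^{(j)}F_{\pi,w_j}(V_x,V(\Lambda)),\qquad h=\nu w^2+y(\nabla w)^2-z\,w\Delta w,$$
where the products in $h$ are pointwise. Summation by parts gives

$$h^{(1)}=\nu w^{(2)}-(y+z)(w\Delta w)^{(1)}.\tag{5.5}$$

**Lemma 5.3.** *If $V\in\mathcal Q$ then $Q_j(V)\in\mathcal Q$, with coupling constants*

$$\begin{aligned}g_Q&=8g^2w^{(2)}+4g\nu w^{(1)},\\ \nu_Q&=4g^2w^{(3)}+2gh^{(1)}+\nu^2w^{(1)},\\ y_Q&=gh^{(**)}+y\nu w^{(1)},\\ y_Q+z_Q&=-2g^2(w^3)^{(**)}-\tfrac12\nu^2w^{(**)}+2(y+z)\nu w^{(1)},\\ \lambda_Q&=\chi_j\nu w^{(1)}\lambda,\qquad q_Q=-\lambda^a\lambda^bw_{ab}.\end{aligned}$$

*Proof.* For the bulk, translation invariance lets us work at the origin. Let $E_{uv}$ denote the matrix units. Then $\tau_x=\tau[E_{xx}]$, and
$$\pi_\varnothing V_0=g\tau_0^2+\tau[U],\qquad\pi_\varnothing V(\Lambda)=g\sum_x\tau_x^2+\tau[K].$$
Here $U$ is the matrix of $\nu\tau_0+y\tau_{\nabla\nabla,0}+z\tau_{\Delta,0}$, and $K=\nu-(y+z)\Delta$ by summation by parts. We must localise

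$$\tfrac12F_w(\tau[U],\tau[K])+\tfrac12gF_w(\tau[K],\tau_0^2)+\tfrac12g\sum_xF_w(\tau[U],\tau_x^2)+\tfrac12g^2\sum_xF_w(\tau_0^2,\tau_x^2).\tag{5.6}$$

By (5.3), this has only terms of degrees six, four and two. Those of degree six are annihilated.

*Degree four.* Moving all fields to $0$ replaces $\tau[A]$ by $\tau_0\sum_{u,v}A_{uv}$. The entries of $U$ sum to $\nu$, as does each row of $K$. The second and third terms of (5.6) therefore each give $2g\nu w^{(1)}\tau_0^2$. The last term gives $\frac12g^2(8+4+4)w^{(2)}\tau_0^2$. This proves the formula for $g_Q$.

*Degree two.* We have $(wUw)_{xx}=h(x)$, and $(wKw)_{00}=h^{(1)}$ by (5.5). By (5.3), the quadratic part of (5.6) is $\tau[M]$, with
$$M=\tfrac12(UwK+KwU)+gh^{(1)}E_{00}+g\sum_xh(x)E_{xx}+2g^2\sum_xw(x)^3(E_{0x}+E_{x0}).$$
This matrix has the symmetries required in Lemma 5.2. For an even function $f$, we have $\sum_xf(x)e^{px_1}\simeq f^{(1)}+\frac12f^{(**)}p^2$. In particular, to second order $wK$ multiplies the function $e^{px_1}$ by $(w^{(1)}+\frac12w^{(**)}p^2)(\nu-(y+z)p^2)$. Hence

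$$\begin{aligned}\hat M(p,r)\simeq{}&\Big(\nu+ypr-\tfrac12z(p^2+r^2)\Big)\Big(\nu w^{(1)}+\tfrac12\big(\tfrac12\nu w^{(**)}-(y+z)w^{(1)}\big)(p^2+r^2)\Big)\\&+2gh^{(1)}+\tfrac12gh^{(**)}(p+r)^2+4g^2w^{(3)}+g^2(w^3)^{(**)}(p^2+r^2).\end{aligned}$$

By Lemma 5.2, $\nu_Q$ is the constant term, $y_Q$ is the coefficient of $pr$, and $y_Q+z_Q$ is the coefficient of $-p^2$ when $r=-p$. These are the stated values.

*Observables.* The observable part of $\frac12F_{\pi,w}(V_x,V(\Lambda))$ is

$$F_w(\pi_*V_x,\pi_\varnothing V(\Lambda))+\tfrac12F_w(\pi_*V_x,\pi_*V(\Lambda)).\tag{5.7}$$

The $q$ terms do not contribute, since $F_w(1,Y)=0$. The commutator $[\mathcal L_w,\bar\phi_a]=\sum_uw_{au}\partial_{\phi_u}$ commutes with $\mathcal L_w$, so
$$F_w(\bar\phi_a,Y)=\sum_uw_{au}\partial_{\phi_u}Y.$$
For $Y=\pi_\varnothing V(\Lambda)$ this is $(wK\bar\phi)_a$ plus cubic terms, and it localises to $\chi_j\nu w^{(1)}\bar\phi_a$. The same argument applies to $\phi_b$, and this gives $\lambda_Q$. It also shows that the second term of (5.7) equals $\frac12\lambda^a\lambda^bw_{ab}(1_{x=a}+1_{x=b})\sigma\bar\sigma$, which gives $q_Q$. ∎

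### 5.4 Proof of Proposition 4.1

The projections $\pi_\varnothing,\pi_*$ commute with $\mathcal L_C$, so (2.3) also holds for $F_\pi$. Substitution in (3.4) gives
$$V_{\rm pt}=V_+-Q_{j+1}(V_+)+{\rm Loc}^{(j+1)}e^{\mathcal L_C}Q_j(V).$$
On $\mathcal Q$, the operator ${\rm Loc}^{(j+1)}$ multiplies $\lambda^a,\lambda^b$ by $\chi_{j+1}$ and fixes the other coupling constants. Thus $V_{\rm pt}\in\mathcal Q$, by (5.4) and Lemma 5.3. Since $\chi_{j+1}\chi_j=\chi_{j+1}$, its observable coupling constants are given by (4.5). Its bulk coupling constants are
$$g-\delta[g_Q],\qquad\nu+\eta'(g+g_Q)-\delta[\nu_Q],\qquad y-\delta[y_Q],\qquad z-\delta[z_Q].$$

The first, third and fourth of these are (4.1), (4.3) and (4.4). For the second, (5.5) gives
$$2\delta[h^{(1)}]=\tfrac14\beta\nu+\eta'g\big(2w^{(2)}+\tfrac14\beta\big)-\pi'(y+z).$$
Apart from $-\delta[\nu^2w^{(1)}]$, the terms in $g^2$ therefore have total coefficient
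$$8\eta'w^{(2)}-4\delta[w^{(3)}]-\eta'\big(2w^{(2)}+\tfrac14\beta\big)=-\xi'.$$
The remaining terms are those displayed in (4.2). None of the formulas involves $N$. ∎

## 6 Analysis of flow equations

### 6.1 Bounds on coefficients

**Lemma 6.1.** *The quantities $\bar w_j^{(1)}$ and $\bar w_j^{(**)}$ are $O(1)$, and*
$$\beta_j,\ \theta_j,\ \eta_j,\ \xi_j,\ \omega_j,\ \pi_j,\ L^{-2j}C_{j+1}^{(1)},\ L^{-4j}C_{j+1}^{(**)}\ =\ O(\vartheta_j).$$

*Proof.* Let $\ell=L^j$ and $\langle x\rangle=1+|x|$. For $|\alpha|\le2$, $\nabla^\alpha f_t(x)$ vanishes when $t<|x|-2$. Integration of (3.2) therefore gives

$$|\nabla^\alpha w(x)|+|\nabla^\alpha w_+(x)|=O(\langle x\rangle^{-2-|\alpha|}),\qquad|\nabla^\alpha C(x)|=O(\vartheta_j\ell^{-2-|\alpha|}).\tag{6.1}$$

These functions are supported in a ball $|x|\le O(\ell)$. For $s<4$, the sum of $\langle x\rangle^{-s}$ over this ball is $O(\ell^{4-s})$. The bounds on $\bar w^{(1)}_j$, $\bar w^{(**)}_j$ and $\eta_j$ follow at once. The other sums are treated in the table, whose last two columns omit a factor $O(\vartheta_j)$.

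| Quantity | Summand | Bound on summand | Bound on sum |
|---|---|---|---|
| $C^{(1)}$ | $C$ | $\ell^{-2}$ | $\ell^2$ |
| $C^{(**)}$ | $x_1^2C$ | $1$ | $\ell^4$ |
| $\delta[w^{(2)}]$ | $(w+w_+)C$ | $\ell^{-2}\langle x\rangle^{-2}$ | $1$ |
| $\delta[(w^3)^{(**)}]$ | $x_1^2(w^2+ww_++w_+^2)C$ | $\ell^{-2}\langle x\rangle^{-2}$ | $1$ |
| $\delta[(w\Delta w)^{(1)}]$ | $(w+w_+)\Delta C$ | $\ell^{-4}\langle x\rangle^{-2}$ | $\ell^{-2}$ |
| $\delta[w^{(3)}]-3w^{(2)}C(0)$ | $3w^2(C-C(0))+(2w+w_+)C^2$ | $\ell^{-3}\langle x\rangle^{-3}$ | $\ell^{-2}$ |

The fifth row uses the symmetry of $\Delta$. The sixth uses $|C(x)-C(0)|=O(\vartheta_j\ell^{-3}|x|)$ and $\langle x\rangle=O(\ell)$. The lemma now follows from (3.5). ∎

**Lemma 6.2.** *There are $c_1>0$ and $n\ge1$, independent of $m^2$, such that $\beta_j\ge c_1$ whenever $n\le j\le j_m-n$.*

*Proof.* For such $j$ and for $t\in[\frac12L^j,\frac12L^{j+1}]$, the error in (3.3) is $O(L^{-n})$. If $n$ is large, then $f_t(0)\ge\frac12\kappa t^{-2}$ on this interval, and hence $C(0)\ge cL^{-2j}$ for some $c>0$. By the gradient bound in (6.1), there is a fixed $\varepsilon>0$ such that $C(x)\ge\frac12cL^{-2j}$ for $|x|\le\varepsilon L^j$. Thus $C^{(2)}$ is bounded below by a positive constant.

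Since $w$ and $C$ have nonnegative Fourier transforms, Parseval's identity gives $(wC)^{(1)}\ge0$. Therefore $\beta_j=16(wC)^{(1)}+8C^{(2)}\ge8C^{(2)}$. ∎

### 6.2 Proof of Proposition 4.3

The equation $T_j(v)=(\check g,\check z,\check\mu)$ is solved near the origin by
$$\mu=\frac{2\check\mu}{1+\sqrt{1+4\bar w_j^{(1)}\check\mu}},\qquad g=\frac{\check g}{1+4\bar w_j^{(1)}\mu},\qquad z^{(0)}=\frac{\check z-\frac12\bar w_j^{(**)}\mu^2}{1+2\bar w_j^{(1)}\mu}.$$
Since $\bar w^{(1)}_j$ and $\bar w^{(**)}_j$ are uniformly bounded, this proves the assertions about $T_j$ and its inverse.

The third coordinate of $H_jv$ is $L^{2j+2}\nu_+$. Consequently, (4.6) can be written as
$$\varphi_j^{(0)}=H_j-R_j-D_j,\qquad D_j=S_{j+1}\circ H_j-H_j\circ S_j.$$
Each coefficient of the quadratic map $D_j$ is a sum of bounded multiples of
$$\eta_j,\qquad L^2\bar w^{(1)}_{j+1}-\bar w^{(1)}_j=L^{-2j}C^{(1)},\qquad L^4\bar w^{(**)}_{j+1}-\bar w^{(**)}_j=L^{-4j}C^{(**)}.$$
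By Lemma 6.1, the coefficients of $R_j$ and $D_j$ are $O(\vartheta_j)$, and those of $H_j$ and $S_j$ are $O(1)$. Linearity of $H_j$ gives the exact identity

$$\begin{aligned}T_{j+1}(\varphi_j^{(0)}(v))-\bar\varphi_j(T_j(v))={}&\big[S_{j+1}\big(H_jv-R_j(v)-D_j(v)\big)-S_{j+1}(H_jv)\big]\\&+\big[R_j\big(v+S_j(v)\big)-R_j(v)\big].\end{aligned}$$

Both brackets are polynomials in $v$ which are $O(\vartheta_j|v|^3)$ for bounded $v$. We take $\rho_j$ to be their sum composed with $T_j^{-1}$. ∎

### 6.3 Proof of Proposition 4.4

Every coefficient is a polynomial in finitely many values $C_i(x)$. These values are continuous in $m^2$, by (3.2) and dominated convergence.

Choose $k$ with $L^{2k}\ge\Omega$, so that $\vartheta_j\le\Omega^{1-(j-j_m)_+}$. By Lemma 6.1, there is $c_2$ such that

$$|\beta_j|,\ |\theta_j|,\ |\eta_j|,\ |\xi_j|,\ |\omega_j|,\ |\pi_j|\ \le\ c_2\,\Omega^{-(j-j_m)_+}.\tag{6.2}$$

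Let $m_0^2=\min\{\bar m^2,L^{-4n}\}$, with $n$ as in Lemma 6.2. For $m^2\le m_0^2$ we have $j_m\ge2n$, and hence $c_1\le\|\beta\|_\infty\le c_2$.

If $m^2=0$, then $\beta_j\ge c_1$ for all $j\ge n$. Thus $j_\Omega=\infty$, (A1) holds, and (A2) follows from (6.2).

Suppose that $0<m^2\le m_0^2$. By (6.2), every $i\ge j_m+\log_\Omega(c_2/c_1)$ satisfies the condition in (4.7). Conversely, any $i$ satisfying that condition obeys
$$c_1\le\beta_{j_m-n}\le c_2\,\Omega^{\,i-j_m+n}.$$
Therefore $j_\Omega=j_m+O(1)$, and (A2) follows from (6.2). Finally, if $j\le j_\Omega$ and $\beta_j<c_1$, then $j<n$ or $j_m-n<j\le j_\Omega$. The number of such $j$ is bounded uniformly in $m^2$, so (A1) holds with a sufficiently small $c$. ∎
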